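# The Lagrangian Ceresa cycle by Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corradini proved that the Lagrangian Ceresa cycle of a generic tropical curve of type $K_4$ has infinite order in the oriented algebraic Lagrangian cobordism group. We give a short proof that uses only Stokes' theorem, transversality and the homology of a torus. We cut the Lagrangian along three tori and lift it to a cover on which the symplectic form is exact. The flux is then a sum of three determinants. A final section uses the same argument to prove Corradini's conjecture in higher genus.

## 1. The theorem

### The curve

Indices are taken modulo 3, and $e_1,e_2,e_3$ is the standard basis of $\mathbb R^3$. Let $C$ be the complete graph on $v_0,v_1,v_2,v_3$. The *spoke* $v_0v_i$ has length $b_i>0$, and the *outer edge* $v_iv_{i+1}$ has length $a_i>0$, for $i=1,2,3$ (with $v_4=v_1$). The lengths called $(a,b,c,d,e,f)$ in [Cor] are $(a_1,a_2,a_3,b_3,b_1,b_2)$.

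The Jacobian of $C$ is $J=\mathbb R^3/Q\mathbb Z^3$, where

$$
Q=(q_1\mid q_2\mid q_3)=\begin{pmatrix}a_1+b_1+b_2&-b_2&-b_1\\ -b_2&a_2+b_2+b_3&-b_3\\ -b_1&-b_3&a_3+b_3+b_1\end{pmatrix}.
$$

The Abel–Jacobi map embeds $C$ in $J$ as the image of the segments $[v_0,v_i]$ and $[v_i,v_i+a_ie_i]$ of $\mathbb R^3$, where

$$
v_i=v_0+b_i(e_i-e_{i-1}),\qquad v_i+a_ie_i=v_{i+1}+q_i .
$$

The point $v_0\in\mathbb R^3$ depends on the base point, and we allow it to be arbitrary.

### The cycle

Let $T^3=\mathbb R^3/\mathbb Z^3$ and

$$
X=T^*J/T^*_{\mathbb Z}J=J\times T^3,\qquad \omega=\sum_i dx_i\wedge dp_i,\qquad \iota(x,p)=(-x,-p).
$$

A *Lagrangian lift* of $C$ is a closed oriented Lagrangian $L$ in $X$, possibly immersed, with the following two properties.

- It lies over the union of $C$ and small balls around the vertices.
- Over each edge, outside these balls, it is a cylinder $(\text{interval})\times T^2$ whose fibres are translates of the torus conormal to the edge.

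The Lagrangian $L_C$ of [Cor, §6.2], built from pairs of pants as in [Ma, Mi, SS], is such a lift. We assume nothing about the shape of $L$ over the balls.

Let $L^-$ be the lift $\iota(L)$ of $-C$, oriented so as to be homologous to $L$. Since $\iota$ acts by $-1$ on $H_3(X)$, this means $L^-=-\iota_*L$. The *Lagrangian Ceresa cycle* is the nullhomologous cycle

$$
Z=L-L^-=L+\iota_*L .
$$

Other choices of $L^-$ are covered in §3.

### The group

We recall [Cor, Definition 4.3]. Let $(M,\omega)$ be a symplectic manifold. Let $B$ be a polarised tropical torus, and let $Y=T^*B/T^*_{\mathbb Z}B$, with coherently oriented fibres $F_s$. Let $\Gamma$ be a closed oriented immersed Lagrangian in $\overline Y\times M$ whose projection $\pi\colon\Gamma\to B$ is onto.

Transversality of $\Gamma$ to $F_s\times M$ means that $s$ is a regular value of $\pi$. In that case the geometric composition $\Gamma(F_s)$ is the oriented immersed Lagrangian $\pi^{-1}(s)\to M$. The group $\mathrm{algCob}^{or}(M)$ consists of integer combinations of closed oriented immersed Lagrangians, modulo all relations $\Gamma(F_s)=\Gamma(F_{s'})$.

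**Theorem 1** (Corradini [Cor, Theorems 1.1 and 6.1]). *Suppose that*

$$
\sigma=b_1b_2+b_2b_3+b_3b_1
$$

*is not a rational linear combination of the $2\times2$ minors of $Q$. Then, for every base point and every Lagrangian lift $L$, the cycle $L-L^-$ has infinite order in $\mathrm{algCob}^{or}(X)$. The hypothesis holds for all edge lengths outside a countable union of quadric hypersurfaces.*

In [Cor] the same condition is imposed on $-a_1b_3$ instead of $\sigma$. The two conditions are equivalent, because $\sigma+a_1b_3=Q_{12}Q_{13}-Q_{11}Q_{23}$ is a minor up to sign.

### Previous work and what is new

The classical theorem is due to Ceresa [Ce], and its tropical version to Zharkov [Zh]. Corey–Li [CL], Ritter [Ri] and Amini–Corey–Monin [ACM] study tropical Ceresa invariants of general graphs and give explicit formulas for them. These papers do not treat Lagrangians.

To my knowledge, the only previous proof of Theorem 1 is Corradini's. Her obstruction is the *flux*: the integral of $\omega^2$ over a chain bounding $Z$, modulo periods. Her proof has five ingredients.

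1. The flux is shown to be invariant by building an auxiliary cycle in $\overline Y\times M$ and evaluating an integral over it in two ways.
2. A tropical flux is defined using tropical homology and determinantal forms.
3. Chain and cochain maps are constructed to compare the two fluxes.
4. The tropical flux is computed from Zharkov's chain of five framed parallelograms, together with a tropical algebraic equivalence that moves the base point.
5. Matessi's degeneration of Lagrangian pairs of pants connects the smooth lift to a piecewise linear one.

We keep her obstruction. We replace (1) by a pointwise observation, and (2)–(5) by a direct use of Stokes' theorem on the smooth Lagrangian. No result of the papers cited above is used in the proof. The device of cutting open and comparing the two sides of each cut is borrowed from the classical proof of Riemann's bilinear relations.

Section 2 is the complete proof of Theorem 1. Section 4, which is not needed for it, proves [Cor, Conjecture 6.1].

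## 2. Proof of Theorem 1

Chains are smooth singular chains with integer coefficients. A map and its action on chains are denoted by the same letter. Compact oriented manifolds are regarded as chains by triangulating them. The triangulation of a Lagrangian is immaterial, since two choices differ by the boundary of a chain on which $\omega$ vanishes.

### Step 1. Relations have no flux

**Lemma 2.** *If a combination of Lagrangians is zero in $\mathrm{algCob}^{or}(M)$, then it bounds a chain on which $\omega^2$ vanishes identically.*

*Proof.* It suffices to treat one relation $\Gamma(F_s)=\Gamma(F_{s'})$. Join $s$ to $s'$ by a smooth path $\gamma\colon[0,1]\to B$ transverse to $\pi$. Then

$$
W=\{(t,z)\in[0,1]\times\Gamma:\ \gamma(t)=\pi(z)\}
$$

is a compact oriented manifold. Its projection to $M$ has boundary $\Gamma(F_{s'})-\Gamma(F_s)$.

Since $\Gamma$ is Lagrangian, $\omega$ and $\omega_Y=\sum dx'_j\wedge dp'_j$ have the same pullback to $W$. On $W$ the base coordinates $x'_j$ are functions of $t$. So this pullback has the form $dt\wedge\theta$, and its square is zero. ∎

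### Step 2. Cut $L$ open

Consider the cover $\widetilde X=\mathbb R^3\times T^3$ of $X$, with deck transformations $\tau_i(x,p)=(x+q_i,p)$. We also write $\iota$ for $(x,p)\mapsto(-x,-p)$ on $\widetilde X$. Put $\lambda=\sum x_j\,dp_j$, and put $\alpha_w=\sum w_j\,dp_j$ for $w\in\mathbb R^3$. Then

$$
d\lambda=\omega,\qquad \tau_i^*\lambda-\lambda=\alpha_{q_i},\qquad \tau_i\,\iota\,\tau_i=\iota .
$$

Orient the torus $\{p_i=0\}\subset T^3$ and its translates by $dp_{i+1}\wedge dp_{i+2}$. If $S$ is such a translate in the fibre over $x\in\mathbb R^3$, then

$$
\int_S\lambda\wedge\alpha_w=\det(e_i,x,w). \tag{1}
$$

Cut $C$ at the midpoints of its three outer edges. The result is a tree, so it lifts to $\mathbb R^3$ together with the balls around its vertices. Its six ends are

$$
m_i=v_{i+1}-\tfrac12a_ie_i\qquad\text{and}\qquad m_i+q_i=v_i+\tfrac12a_ie_i .
$$

Cut $L$ along the three tori over these midpoints. The result lifts to a Lagrangian $K$ in $\widetilde X$ with

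$$
\partial K=\sum_i\varepsilon_i(\tau_i-1)S_i .
$$

Here $\varepsilon_i=\pm1$, and $S_i$ is a translate of $\{p_i=0\}$ in the fibre over $m_i$. By Stokes' theorem and (1),

$$
0=\int_K\omega\wedge\alpha_w=\sum_i\varepsilon_i\det(e_i,q_i,w)\qquad\text{for all }w. \tag{2}
$$

Taking $w=e_3$ gives $(\varepsilon_2-\varepsilon_1)b_2=0$, and taking $w=e_1$ gives $(\varepsilon_3-\varepsilon_2)b_3=0$. So the three signs agree. Reversing the orientation of $L$ if necessary, we assume that they are all $+1$.

### Step 3. Close up and integrate

The map $-1$ preserves the orientation of a 2-torus. Hence $\iota\tau_iS_i$ is a translate of $S_i$ with the same orientation, lying over $-m_i-q_i$. Choose any 3-chain $N_i$ in $\widetilde X$ with $\partial N_i=(\iota\tau_i-1)S_i$, and set

$$
\widetilde Z=(1+\iota)K+\sum_i(\tau_i-1)N_i .
$$

This chain has three properties.

- It is a cycle, because $\tau_i\iota\tau_i=\iota$ gives $(1+\iota)(\tau_i-1)+(\tau_i-1)(\iota\tau_i-1)=0$.
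- It projects to $Z$, because $\tau_iN_i$ and $N_i$ have the same image in $X$.
- It is a boundary. Indeed, $H_3(\widetilde X)=\mathbb Z$ is detected by $dp_1\wedge dp_2\wedge dp_3$. This form is negated by $\iota$ and preserved by each $\tau_i$, so its integral over $\widetilde Z$ is zero.

Write $\widetilde Z=\partial\widetilde A$, and let $A$ be the image of $\widetilde A$ in $X$, so that $\partial A=Z$. Since $\omega$ vanishes on $K$ and on $\iota K$, two applications of Stokes' theorem give

$$
\int_A\omega^2=\int_{\widetilde Z}\lambda\wedge\omega
=\sum_i\int_{N_i}\alpha_{q_i}\wedge\omega
=\sum_i\int_{\partial N_i}\lambda\wedge\alpha_{q_i}.
$$

By (1), the $i$-th term is

$$
\det(e_i,-m_i-q_i,q_i)-\det(e_i,m_i,q_i)=2\det(e_i,q_i,m_i).
$$

By (2) with $w=v_0$, the sum is unchanged if every $m_i$ is replaced by $m_i-v_0$. Modulo $e_i$ we have

$$
q_i\equiv-b_ie_{i-1}-b_{i+1}e_{i+1},\qquad m_i-v_0\equiv b_{i+1}e_{i+1}.
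$$

Therefore

$$
\int_A\omega^2=2\sum_i\det(e_i,q_i,m_i-v_0)=2\sum_ib_ib_{i+1}=2\sigma. \tag{3}
$$

### Step 4. Compare with the periods

Put $x=Qy$, so that $(y,p)$ identifies $X$ with $\mathbb R^6/\mathbb Z^6$. Then $\omega=\sum_j dy_j\wedge\alpha_{q_j}$, and

$$
\omega^2=-2\sum_{i<j}dy_i\wedge dy_j\wedge\alpha_{q_i}\wedge\alpha_{q_j}. \tag{4}
$$

So the periods of $\frac12\omega^2$ are the integer combinations of the $2\times2$ minors of $Q$.

Suppose that $nZ=0$ in $\mathrm{algCob}^{or}(X)$ for some $n\neq0$. Lemma 2 gives a chain $W$ with $\partial W=nZ$ on which $\omega^2$ vanishes. Then $nA-W$ is a cycle, and by (3) the integral of $\frac12\omega^2$ over it is $n\sigma$. Hence $\sigma$ is a rational combination of the minors, contrary to hypothesis.

It remains to see that the hypothesis is generic. Regard $\sigma$ and the minors as quadratic polynomials in the $a_i,b_i$. At the point $a_i=3$, $b_i=-1$, every entry of $Q$ equals $1$. There all the $2\times 2$ minors vanish, while $\sigma=3$. So for each of the countably many rational combinations $\mu$ of the minors, $\sigma-\mu$ is a nonzero quadratic polynomial. The hypothesis holds outside the zero sets of these polynomials. This proves Theorem 1. ∎

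## 3. Remarks

**Ordinary cobordism.** On an oriented Lagrangian cobordism in $M\times\mathbb C$ or $M\times\mathbb C^*$, the form $\omega$ equals minus the pullback of an area form on a surface. Its square therefore vanishes. So Lemma 2 and Theorem 1 also hold for the planar and cylindrical oriented cobordism groups. This recovers [Cor, Corollary 6.2].

**Other choices of $L^-$.** The cycle $L-L^-$ still has infinite order if $L^-$ is any lift of $-C$, with any orientation. To see this, write $L^-=-\iota L'$, where $L'$ is a lift of $C$.

If $L'$ is not homologous to $L$, the claim follows from Lemma 2, because $H_3(X)$ is torsion-free. If it is homologous to $L$, then the signs $\varepsilon_i=\int_L dy_i\wedge dp_{i+1}\wedge dp_{i+2}$ and the number $\int_L dp_1\wedge dp_2\wedge dp_3$ are the same for $L$ and $L'$. Step 3 then applies with $K+\iota K'$ in place of $(1+\iota)K$, and with $\partial N_i=\iota\tau_iS_i'-S_i$.

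**An explicit curve.** Take $b_i=1$ and $a_i=t$. Then $\sigma=3$, and the minors are $\pm(t+3)$ and $(t+1)(t+3)$. The hypothesis holds whenever $t$ is neither rational nor quadratic over $\mathbb Q$, for example when $t=\sqrt[3]2$.

## 4. Higher genus

Corradini conjectured that Theorem 1 extends to generic trivalent curves of any genus $g\ge3$ that contain $K_4$ [Cor, Conjecture 6.1]. The tropical Ceresa cycle of such a curve is known to be algebraically nontrivial [Zh, Ri]. Our proof never looks at the vertices, so it extends to this case.

Let $C$ be a compact connected metric graph of genus $g$. Its Abel–Jacobi map [MZ] contracts the bridges and embeds the resulting graph, so we may assume that there are no bridges. Define $X=J\times T^g$ and Lagrangian lifts as in §1, with fibres $T^{g-1}$ over the edges and with vertices of any valence. The orientation that makes $L^-$ homologous to $L$ is now $L^-=(-1)^g\iota L$.

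**Theorem 3.** *Suppose that $C$ contains a subdivision of $K_4$ and that its edge lengths are algebraically independent over $\mathbb Q$. Then, for every Lagrangian lift $L$, the cycle $Z=L-L^-$ has infinite order in $\mathrm{algCob}^{or}(X)$.*

*Proof.* **Coordinates.** Choose one edge on each of the three outer paths of the subdivided $K_4$. Call these edges $E_1,E_2,E_3$, oriented as in §1. The rest of the subdivided $K_4$ is a tree, which we extend to a spanning tree of $C$. Let $E_1,\dots,E_g$ be the oriented edges outside the spanning tree, and let $\ell_1,\dots,\ell_g$ be their lengths.

Use their fundamental cycles as a basis of $H_1(C)$. Then $J=\mathbb R^g/Q\mathbb Z^g$, where $Q$ has columns $q_i$, and $E_i$ has direction $e_i$. Cutting each $E_i$ at its midpoint gives a tree in $\mathbb R^g$ with cut ends $m_i$ and $m_i+q_i$. The vectors

$$
q_i-\ell_ie_i\qquad\text{and}\qquad m_i-v_0+\tfrac12\ell_ie_i \tag{5}
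$$

are displacements between vertices of the spanning tree. So they are integer linear functions of the lengths of its edges.

Write a bar for projection to the first three coordinates. The first three basis cycles are the three triangles through $v_0$. Hence the projection takes the cut-open subdivided $K_4$ to the configuration of §1, where $a_i,b_i$ are now the lengths of the six paths. In particular, for $i\le3$ the vectors $\bar q_i$ are the columns of the matrix in §1, and $\bar m_i\equiv\bar v_{i+1}$ modulo $e_i$.

**The flux.** For a constant $(g-3)$-form $\beta$ on $T^g$, put

$$
[u,v,w]_\beta=\int_{T^g}\alpha_u\wedge\alpha_v\wedge\alpha_w\wedge\beta .
$$

As $\beta$ varies, these brackets give all linear functionals on $\Lambda^3\mathbb R^g$. Orient the translates $S$ of $\{p_i=0\}$ so that $\int_S\eta=\int_{T^g}dp_i\wedge\eta$ for constant forms $\eta$. Then (1) becomes

$$
\int_S\lambda\wedge\alpha_w\wedge\beta=[e_i,x,w]_\beta .
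$$

Repeat Step 2 with each integrand multiplied by $\beta$. Equation (2) becomes $\sum_i\varepsilon_i\,e_i\wedge q_i\wedge w=0$ for all $w$. Its projection shows that $\varepsilon_1=\varepsilon_2=\varepsilon_3$, and we may take these three signs to be $+1$.

In Step 3, replace $\iota$ by the operator $\kappa=(-1)^{g-1}\iota$ on chains, so that $Z=(1+\kappa)L$. This operator has the three properties used there:

- $\tau_i\kappa\tau_i=\kappa$;
- $\kappa\tau_iS_i$ is a translate of $S_i$ with the same orientation;
- $\kappa$ negates integrals of $dp_1\wedge\dots\wedge dp_g$.

Choose $N_i$ with $\partial N_i=(\kappa\tau_i-1)S_i$. Then $(1+\kappa)K+\sum\varepsilon_i(\tau_i-1)N_i$ bounds in $\mathbb R^g\times T^g$. As before we obtain a chain $A$ in $X$, independent of $\beta$, with $\partial A=Z$ and

$$
\int_A\omega^2\wedge\beta=2\sum_i\varepsilon_i[e_i,q_i,m_i-v_0]_\beta .
$$

Put $\xi=\sum_i\varepsilon_i\,e_i\wedge q_i\wedge(m_i-v_0)$. By (5), $\xi$ does not involve $\ell_1,\dots,\ell_g$. By the computation in (3), $\bar\xi=\sigma\,e_1\wedge e_2\wedge e_3$.

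**The periods.** Suppose that $nZ=0$ with $n\ne0$, and take $W$ from Lemma 2. The class of the cycle $nA-W$ is an integer combination of coordinate subtori. By (4), the integral of $\omega^2\wedge\beta$ over such a subtorus vanishes unless the subtorus has exactly two $y$-directions $i<j$ and omits exactly one $p$-direction $k$. In that case the integral is $\pm2[e_k,q_i,q_j]_\beta$, with a sign independent of $\beta$. Hence

$$
n\xi=\sum_{i<j}c_{ij}\wedge q_i\wedge q_j\qquad\text{for some }c_{ij}\in\mathbb Z^g. \tag{6}
$$

By algebraic independence, (6) is an identity of polynomials in the edge lengths. Put $c_{ji}=-c_{ij}$. Differentiate (6) with respect to $\ell_j$, and then also with respect to $\ell_i$ for $i\neq j$. This gives

$$
\Big(\sum_{i\ne j}c_{ij}\wedge q_i\Big)\wedge e_j=0,\qquad c_{ij}\wedge e_i\wedge e_j=0 .
$$

The second equation puts $c_{ij}$ in the span of $e_i$ and $e_j$, so $\bar c_{ij}=0$ when $i,j>3$. The first says that the sum in parentheses is divisible by $e_j$. Projecting it, we get $\sum_{i\le3}\bar c_{ij}\wedge\bar q_i=0$ for each $j>3$.

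Thus the terms with $j>3$ contribute nothing to the projection of (6), which reads

$$
n\sigma=\sum_{i<j\le3}\det(\bar c_{ij},\bar q_i,\bar q_j).
$$

The right side is an integer combination of the $2\times2$ minors of the matrix in §1. The six path lengths $a_i,b_i$ are algebraically independent, so this contradicts the last paragraph of Step 4. ∎
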